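\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Isometry groups of locally symmetric manifolds]{Finite groups as isometry groups of locally symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
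Each finite group $A$ is shown to be the full isometry group of a closed manifold modelled on $X$, for all but finitely many irreducible symmetric spaces $X$ of non-compact type. Indeed, once the absolute rank of $X$ is at least $\max\{3,2|A|\}$, every commensurability class of finite-volume quotients of $X$ contains infinitely many manifolds with isometry group $A$. We also answer a question of P.~M.~Neumann: in each dimension $n\ge2$, the isometry group of a closed hyperbolic $n$-manifold and its orientation-preserving subgroup of index $2$ can be prescribed simultaneously. As an application, any finite list of finite groups is realised by a family of isospectral manifolds.
\end{abstract}

\maketitle

\section{Introduction}

In 1974 Greenberg~\cite{Gre} showed that each finite group is the full automorphism group of some compact hyperbolic Riemann surface. The analogous theorem for isometry groups of closed hyperbolic $3$-manifolds was proved by Kojima~\cite{Koj} in 1988. In 2005, following work of Long and Reid~\cite{LR} on the trivial group, Belolipetsky and Lubotzky~\cite{BL} proved it for real hyperbolic manifolds of every dimension. Lubotzky and Stover~\cite{LS} realised all finite groups by complex hyperbolic surfaces in 2025, and Belolipetsky and Cheetham-West~\cite{BC} did so by arithmetic real hyperbolic manifolds in 2026.

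Our purpose is to treat two problems posed at the end of~\cite{BL}. Both are problems about normalisers: if $X$ is a symmetric space of non-compact type and $M$ is a torsion-free lattice in $I=\Isom(X)$, then
\begin{equation}\label{NM}
\Isom(M\backslash X)\cong N_I(M)/M.
\end{equation}

The first problem~\cite[\S5.5]{BL} asks what happens when real hyperbolic space is replaced with the symmetric space $X$ of another simple Lie group. The method of~\cite{BL} needs a lattice with a non-abelian free quotient. Property~(T) rules this out in higher rank and for quaternionic hyperbolic spaces of dimension at least $2$. Moreover, as noted in~\cite{BL}, the congruence subgroup property is expected to prevent any single space of higher rank from realising all finite groups. We show that each individual group is nevertheless realised by almost every space, and in every commensurability class. The \emph{absolute rank} of $X$ is the rank of its absolute root system $\Phi$ (see \S\ref{spaces}).

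\begin{theo}\label{main}
Let $X$ be an irreducible symmetric space of non-compact type and absolute rank $r\ge3$, let $\Gamma$ be any lattice in $\Isom(X)$, and let $A$ be a finite group.

{\rm(a)} If $|A|\le r/2$, or if $A$ is abelian, then there are infinitely many non-isometric manifolds $\M$, commensurable with $\Gamma\backslash X$, such that $\Isom(\M)$ is isomorphic to $A$ and acts freely.

{\rm(b)} The same holds if $\Phi$ is classical and $A$ is a quotient of the automorphism group of a graph with at most $r$ vertices (or $r+1$ if $\Phi$ has type ${\rm A}_r$). In this case one can also arrange that $\Isom(\M/D)\cong N_A(D)/D$ for every subgroup $D\le A$.
\end{theo}

Up to scaling there are finitely many such spaces of each absolute rank, and all have compact quotients~\cite{Bor}. Hence:

\begin{coro}
Each finite group is the full isometry group of a closed manifold with universal cover $X$, for all but finitely many irreducible symmetric spaces $X$ of non-compact type.
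\end{coro}

Theorem~\ref{main} is close to best possible in two respects (see \S\ref{limits}). In the commensurability class of $\SL_n(\Z)$ it realises the symmetric group $S_m$ for all $m\le n$, whereas $S_m$ cannot occur if $m\ge\max\{9,n+3\}$. Also, one cannot require $\M$ to be a covering of $\Gamma\backslash X$. The theorem does not decide whether a single complex hyperbolic space of large dimension realises all finite groups.

The second problem~\cite[\S5.3]{BL} is due to P.~M.~Neumann. All the isometries of the manifolds constructed in~\cite{BL} preserve orientation, and he asked whether one can prescribe the orientation-reversing isometries as well. We answer this completely.

\begin{theo}\label{neumann}
Let $n\ge2$, and let $A^+$ be a subgroup of index $2$ in a finite group $A$. Then there are infinitely many closed orientable hyperbolic $n$-manifolds $\M$ with an isomorphism $\Isom(\M)\to A$ taking $\Isom^+(\M)$ onto $A^+$.
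\end{theo}

To prove Theorem~\ref{main} we define a subgroup $M$ of a suitable lattice $\Lambda$ by congruence conditions modulo the squares of a few primes. Two of these conditions remove all torsion without creating any symmetry, and another encodes a graph. Any isometry normalising $M$ is shown to normalise a principal congruence subgroup of $\Lambda$, and it then lies in $\Lambda$ by a maximality property. Identifying normalisers through maximality is a familiar device, used for lattices in~\cite{Gre,BL} and for triangle groups by Jones~\cite{Jon}. For Theorem~\ref{neumann} we find two simple quotients of a lattice which are interchanged by a reflection, and take a twisted diagonal subgroup of their product.

In \S\ref{isospectral} we deduce from Theorem~\ref{main} that isospectral manifolds can have arbitrarily prescribed finite isometry groups.

\section{Symmetric spaces and lattices}\label{spaces}

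Throughout, $X$ is an irreducible symmetric space of non-compact type, $I=\Isom(X)$, and $I^\circ$ is the identity component of $I$. The Lie algebra $\mathfrak i$ of $I$ is simple, and the adjoint action identifies $I$ with $\Aut_\R(\mathfrak i)$. Put $\mathbb K=\C$ if $\mathfrak i$ is a complex Lie algebra, and $\mathbb K=\R$ otherwise. Then $\Phi$ is the root system of the simple algebra $\mathfrak i\otimes_{\mathbb K}\C$; it has rank $r$ and Weyl group $W$. The following are the main examples.

\smallskip
\noindent{\bf 1.} Real hyperbolic space $\mathbb H^n$, for $n\ge4$, has type B or D, with $r=\lfloor(n+1)/2\rfloor$. For $n=2,3$ the type is ${\rm A}_1$, and $\mathbb K=\C$ only when $n=3$.

\smallskip
\noindent{\bf 2.} Complex and quaternionic hyperbolic $n$-space have types ${\rm A}_n$ and ${\rm C}_{n+1}$.

\smallskip
\noindent{\bf 3.} The space $\SL_n(\R)/{\rm SO}(n)$ has type ${\rm A}_{n-1}$, and the Siegel upper half-space of degree $n$ has type ${\rm C}_n$.

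\smallskip
We use the following standard facts (see~\cite{Mar,Rag}). Lattices in $I^\circ$ are finitely generated and Zariski dense. The normaliser in $I$ of a lattice is a lattice. The covolumes of lattices in $I$ are bounded away from $0$ (Kazhdan--Margulis). The commensurator of a non-arithmetic lattice is a lattice (Margulis). Finally, if $X\ne\mathbb H^2$ then rigidity implies that the elements of a lattice in $I^\circ$ have algebraic traces on $\mathfrak i$ (see also~\cite{GR}). When $X=\mathbb H^2$ we consider only lattices with this property.

\section{Preliminary results}

Let $\Gamma$ be a lattice in $I$, arithmetic or not, and let $C$ be its commensurator in $I$. Thus $N_I(M)\le C$ for every lattice $M$ commensurable with $\Gamma$.

\begin{prop}\label{model}
There are a number field $k\subset\mathbb K$ and a $k$-form $\g$ of the $\mathbb K$-algebra $\mathfrak i$ with the following properties, where $G$ is the adjoint group of $\g$ and $\widetilde G$ is its simply connected cover.

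{\rm(a)} The group $C$ preserves $\g$ and acts faithfully on it. Each element of $C$ is linear or conjugate-linear over $k$, and $C\cap I^\circ\le G(k)$.

{\rm(b)} If $\Lambda\le G(k)$ is commensurable with $\Gamma$, then for some finite set $\Sigma$ of places of $k$ the closure of $\Lambda$ in $\prod_{v\notin\Sigma}G(\mathcal O_v)$ contains the image of $\prod_{v\notin\Sigma}\widetilde G(\mathcal O_v)$.
\end{prop}

\begin{proof}
Let $k$ be the field generated by the traces over $\mathbb K$ of the elements of $\Gamma_0=\Gamma\cap I^\circ$. It is a number field. By Vinberg~\cite{Vin}, $\Gamma_0$ preserves a $k$-form $\g$ of $\mathfrak i$, and every subgroup $\Gamma'$ of finite index in $\Gamma_0$ has the same trace field $k$. Part (b) is the strong approximation theorem of Weisfeiler~\cite{Wei} and Pink~\cite[Theorem~0.2]{Pin}, which holds for every finitely generated Zariski dense subgroup of $G(k)$ with adjoint trace field $k$.

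For (a), let $\mathcal A$ be the $\Q$-span of $\Gamma'$ in $\End_k(\g)$. Burnside's theorem gives $k\mathcal A=\End_k(\g)$. Hence $\mathcal A$ is simple, its centre $k_0$ lies in $k$, and $\mathcal A\otimes_{k_0}k\cong\End_k(\g)$. The traces of $\Gamma'$ therefore lie in $k_0$, so $k_0=k$ and $\mathcal A=\End_k(\g)$. As this is independent of $\Gamma'$, the group $C$ normalises $\mathcal A$, and so it preserves $\g=\{x\in\mathfrak i\mid\ad x\in\mathcal A\}$. If $\mathbb K=\C$ then $k\not\subset\R$ by Zariski density over $\R$. Thus $\g$ always spans $\mathfrak i$ over $\R$, and the action is faithful. The remaining assertions follow from the corresponding facts about $\Aut_\R(\mathfrak i)$.
\end{proof}

Put $C^+=C\cap G(k)$. By the Kazhdan--Margulis theorem we may choose a lattice $\Lambda$ which is maximal subject to $\Gamma\cap I^\circ\le\Lambda\le C^+$.

\begin{lemm}\label{maximal}
If $\Lambda'$ is a normal subgroup of finite index in $\Lambda$, then $N_{C^+}(\Lambda')=\Lambda$.
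\end{lemm}

\begin{proof}
This normaliser is discrete, lies in $C^+$, and contains $\Lambda$.
\end{proof}

\section{Normalisers in $p$-adic groups}\label{local}

In this section $r\ge3$ and $p$ is a prime with $p-1>2|W|$. Let $\Phi_1$ be a set of simple roots, $\theta$ the highest root, and $h=\hgt(\theta)+1\ge4$ the Coxeter number. Let $\g_p$ be the split Lie algebra of type $\Phi$ over $\Q_p$. Fix a Chevalley basis, with Cartan subalgebra $\mathfrak t$, root vectors $e_\alpha$ and coroots $h_\alpha=[e_\alpha,e_{-\alpha}]$, and let $L$ be its $\Z_p$-span. Bars denote images in $L/pL$, and $\bar{\mathfrak t}$ is the image of $\mathfrak t\cap L$. See~\cite{Ste} for the facts about Chevalley groups used below.

Let $K\le\Aut(L)$ be the image of the group of $\Z_p$-points of the simply connected Chevalley group. Its congruence subgroups $K_j=\exp(\ad p^jL)$, for $j\ge1$, are torsion-free pro-$p$ groups. The map $\exp(\ad py)\mapsto\bar y$ identifies $K_1/K_2$ with $L/pL$. Thus a subspace $Y$ of $L/pL$ has inverse image
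\[P_Y=\exp(\ad L_Y)\le K_1,\qquad L_Y=\{py\mid y\in L,\ \bar y\in Y\}.\]

Let $T\le K$ be generated by the elements $\alpha^\vee(\zeta)$, where $\alpha\in\Phi$ and $\zeta\in\mu_{p-1}\subset\Z_p^\times$. Let $R$ be generated by $T$ and the standard lifts of the reflections in $W$. Then $R/T\cong W$, so $R$ is a finite group of order prime to $p$. Since $\Z_p^\times=\mu_{p-1}\times(1+p\Z_p)$, we have
\begin{equation}\label{NT}
N_K(\mathfrak t)=R\cdot\exp\bigl(\ad p(\mathfrak t\cap L)\bigr).
\end{equation}

Call a pair $(F,Y)$ \emph{admissible} if $F\le R$, if $Y$ is an $F$-invariant subspace of $L/pL$ containing $\bar{\mathfrak t}$, and if
\begin{itemize}
\item[(i)] $F$ has a characteristic subgroup $F_0\le T$ on which no root is trivial;
\item[(ii)] $\bar e_\alpha\in Y$ if and only if $\bar e_{-\alpha}\in Y$, for each root $\alpha$.
\end{itemize}
For such a pair put $B=FP_Y$, an open subgroup of $K$, and
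\[F^*=\{x\in N_R(F)\mid xY=Y\}.\]

\begin{lemm}\label{norm}
Let $(F,Y)$ be admissible.

{\rm(a)} If $g\in\Aut(\g_p)$ normalises $B$, then $g=ug'$ where $u\in P_Y$ and $g'$ preserves $\mathfrak t$, $L$ and $Y$. In particular, $g$ normalises $K_2$.

{\rm(b)} $N_K(B)=F^*P_Y$, so $N_K(B)/B\cong F^*/F$.
\end{lemm}

\begin{proof}
(a) The group $P_Y$ is the normal Sylow pro-$p$ subgroup of $B$, and $F$ is a complement to it. By the Schur--Zassenhaus theorem $g=ug'$, where $u\in P_Y$ and $g'$ normalises both $F$ and $P_Y$. By (i), $g'$ preserves the fixed subalgebra $\mathfrak t$ of $F_0$. Hence there are $w\in\Aut(\Phi)$ and $c_\alpha\in\Q_p^\times$ with
\[g'h_\alpha=h_{w\alpha},\qquad g'e_\alpha=c_\alpha e_{w\alpha},\qquad c_\alpha c_{-\alpha}=1.\]
Taking logarithms shows that $g'$ preserves $L_Y$. Now $L_Y\cap\Q_pe_\alpha=p^{f(\alpha)}\Z_pe_\alpha$, where $f(\alpha)=1$ if $\bar e_\alpha\in Y$ and $f(\alpha)=2$ otherwise. So $c_\alpha$ has valuation $f(w\alpha)-f(\alpha)$. By (ii), $c_{-\alpha}$ has the same valuation. Their product is $1$, so both are units. Thus $g'$ preserves $L$, and hence $Y$.

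(b) If $g\in K$, then (a) and (\ref{NT}) give $g\in P_YxP_Y$ for some $x\in R$. This element $x$ normalises $B$, so it normalises $P_Y$ and $B\cap R=F$. Hence $x\in F^*$ and $g\in F^*P_Y$. The reverse inclusion is clear.
\end{proof}

We need three kinds of admissible pair.

\medskip
\noindent{\sl Type 1: sets of roots.} Let $\Psi=-\Psi\subseteq\Phi$, let $W_\Psi$ be its stabiliser in $W$, and let $D\le W_\Psi$. Take $F$ to be the inverse image of $D$ in $R$, and
\[Y=\bar{\mathfrak t}+\langle\bar e_\alpha\mid\alpha\in\Psi\rangle.\]
Let $F_0$ be generated by the $|W|$-th powers in $F$. It lies in $T$ and contains each $\alpha^\vee(\zeta^{|W|})$, so (i) holds because $p-1>2|W|$. Thus the pair is admissible, and
\[F^*/F\cong N_{W_\Psi}(D)/D.\]

\medskip
\noindent{\sl Type 2: cyclic groups.} Let $Z$ consist of those $t\in T$ on which all simple roots take a common value $c(t)$, so that $te_\alpha=c(t)^{\hgt(\alpha)}e_\alpha$ for all $\alpha$. Then $c$ embeds $Z$ in $\mu_{p-1}$. Its image contains all squares, since $c$ takes the value $\zeta^2$ on $\prod_{\alpha>0}\alpha^\vee(\zeta)$. Put
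\[x=\sum_{\alpha\in\Phi_1}\bar e_\alpha,\qquad Y=\bar{\mathfrak t}+\langle x\rangle.\]
No $\bar e_\alpha$ lies in $Y$. Only the identity of $W$ preserves $\Phi_1$, so the stabiliser of $Y$ in $R$ is $Z$. Given $m\ge1$, suppose that $p\equiv1$ mod~$2m$ and $p>2mh$, and let $F$ have index $m$ in $Z$. Then $|F|\ge h$, so no root is trivial on $F$. The pair is admissible, and $F^*/F$ is cyclic of order $m$.

\medskip
\noindent{\sl Type 3: small self-normalising groups.} Choose roots $\beta_1$ and $\beta_2$, of heights $2$ and $3$, so that only the identity symmetry of the Dynkin diagram fixes both. Except in type ${\rm D}_4$ this can be ensured by the choice of $\beta_1$, which corresponds to an edge of the diagram. In type ${\rm D}_4$, with central node $\alpha_2$, take $\beta_1=\alpha_1+\alpha_2$ and $\beta_2=\alpha_1+\alpha_2+\alpha_3$.

Let $j=1$ or $2$, and suppose that $p\equiv1$ mod~$2(h+j)$. Let $F$ be the subgroup of order $h+j$ in $Z$, and put
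\[z=\bar e_{\beta_j}+\bar e_{-\theta},\qquad Y=\bar{\mathfrak t}+\langle x,z\rangle.\]
The heights of $\beta_j$ and $-\theta$ differ by $h+j$, so $x$ and $z$ are both eigenvectors for $F$. No root is trivial on $F$, and no $\bar e_\alpha$ lies in $Y$, so the pair is admissible.

\begin{lemm}\label{type3}
For a pair of Type 3 we have $N_K(B)=B$. If $g\in\Aut(\g_p)$ normalises $B$, then the diagram symmetry representing the outer class of $g$ fixes $\beta_j$.
\end{lemm}

\begin{proof}
Take $g'$ and $w$ as in the proof of Lemma~\ref{norm}. Then $g'$ preserves $\langle x,z\rangle$, the intersection of $Y$ with the span of the root vectors. The non-zero vectors in this plane have support $\Phi_1$, or $\{\beta_j,-\theta\}$, or their union. These sets have distinct sizes $r$, $2$ and $r+2$. Hence $g'$ preserves the lines $\langle x\rangle$ and $\langle z\rangle$, and $w$ preserves their supports. So $w$ is a diagram symmetry, representing the outer class of $g$. It fixes $\theta$, and therefore also $\beta_j$.

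Applied to an element $t\in F^*$, this argument shows that $t\in Z$ and $c(t)^{j+1}=c(t)^{1-h}$. Thus $t\in F$, and Lemma~\ref{norm}(b) gives $N_K(B)=B$.
\end{proof}

\begin{rema}
The groups of Type 1 are related to unit groups of tiled orders, whose automorphisms are likewise governed by graphs~\cite{HP}. The vectors $x$ and $z$ are modelled on Kostant's cyclic element~\cite{Kos}.
\end{rema}

\section{The proof of Theorem~\ref{main}}

Let $\Lambda$ be as in Lemma~\ref{maximal}. Choose a finite Galois extension $k'$ of $\Q$, containing $k$, such that $\g\otimes_kk'$ is split and a finite generating set of $\Lambda$ lifts to $\widetilde G(k')$. Fix a Chevalley basis of $\g\otimes_kk'$.

If $p$ splits completely in $k'$, each place $v\mid p$ of $k$ is induced by an embedding $k'\to\Q_p$. This identifies $\g\otimes_kk_v$ with $\g_p$, and if $p$ is large it carries $\Lambda$ into $K$. By Proposition~\ref{model}(b), after discarding finitely many primes we may assume that $\Lambda$ is dense in the product of the groups $K$ over any finite set of such places. Call the remaining primes with $p-1>2|W|$ \emph{good}. For every $m$ there are infinitely many good primes $p\equiv1$ mod~$m$.

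\begin{prop}\label{global}
Let $v_1,\dots,v_t$ be places of $k$ over distinct good primes $p_1,\dots,p_t$. At each $v_i$ choose an admissible pair $(F_i,Y_i)$, with associated group $B_i$, the first two being of Type 3 with $j=1$ and $j=2$. Let
\[M=\{\lambda\in\Lambda\mid\lambda\in B_i\text{ at }v_i\text{ for all }i\}.\]
Then
\[N_I(M)=\{\lambda\in\Lambda\mid\lambda\in N_K(B_i)\text{ at }v_i\text{ for all }i\}.\]
This group is torsion-free, and $N_I(M)/M\cong\prod_iF_i^*/F_i$.
\end{prop}

\begin{proof}
By density, the closure of $M$ is $B_i$ at $v_i$, and is $K$ at any other place over $p_i$. Let $g\in N_I(M)$. By Proposition~\ref{model}(a), $g$ acts on $\g$ semilinearly with respect to some $\sigma\in\Aut(k)$.

Acting on $\g\otimes_\Q\Q_{p_1}$, the element $g$ conjugates the closure of $M$ at $v_1$ to its closure at $\sigma v_1$. Since $B_1$ is prosoluble and $K$ is not, $\sigma v_1=v_1$. As $k_{v_1}=\Q_{p_1}$, this forces $\sigma=1$. Thus $g$ is $k$-linear, and it normalises each $B_i$.

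The outer class of $g$ in $\Aut(\g\otimes_kk')$ is a diagram symmetry, unchanged by extension of scalars. By Lemma~\ref{type3}, applied at $v_1$ and $v_2$, it fixes $\beta_1$ and $\beta_2$. It is therefore trivial, so $g\in C^+$.

Now consider
\[\Lambda'=\{\lambda\in\Lambda\mid\lambda\in K_2\text{ at }v_i\text{ for all }i\},\]
a normal subgroup of finite index in $\Lambda$. It is contained in $M$, so it consists of the elements of $M$ lying in $K_2$ at each $v_i$. By Lemma~\ref{norm}(a), $g$ normalises $\Lambda'$, and Lemma~\ref{maximal} gives $g\in\Lambda$. The formula for $N_I(M)$ follows. Density and Lemma~\ref{norm}(b) then give the quotient.

Finally, by Lemma~\ref{type3} the group $N_I(M)$ embeds in both $B_1$ and $B_2$. Since $K_1$ is torsion-free, any finite subgroup of $N_I(M)$ embeds in both $F_1$ and $F_2$. These have coprime orders $h+1$ and $h+2$, so the subgroup is trivial.
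\end{proof}

By (\ref{NM}), the manifold $M\backslash X$ has isometry group $\prod_iF_i^*/F_i$, acting freely. Its volume tends to infinity with $p_1$, so we obtain infinitely many such manifolds. It remains to choose the other pairs.

\medskip
\noindent{\sl Proof of part {\rm(b)}.} Put $n=r+1$ in type A, and $n=r$ in types B, C and D. In the usual coordinates $\varepsilon_1,\dots,\varepsilon_n$, forgetting signs gives an epimorphism $W\to S_n$.

We may assume that the given graph has exactly $n$ vertices. Indeed, if $A=1$ then any graph will do. Otherwise we replace the graph with its complement, if necessary, to make it connected, and then add isolated vertices. This multiplies its automorphism group by a symmetric group, so $A$ is still a quotient.

Let $\Psi$ consist of all roots $\pm\varepsilon_i\pm\varepsilon_j$ in $\Phi$ for which $\{i,j\}$ is an edge. Then $W_\Psi$ is the inverse image of the automorphism group of the graph, so it maps onto $A$. For $D\le A$, use at $v_3$ the pair of Type 1 given by $\Psi$ and the inverse image of $D$ in $W_\Psi$. With the same three places for all $D$, Proposition~\ref{global} gives lattices $M_D$ satisfying
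\[N_I(M_D)=M_{N_A(D)},\qquad M_D/M_1\cong D.\]
Thus $\M=M_1\backslash X$ has the required properties, with $\M/D=M_D\backslash X$.

\medskip
\noindent{\sl Proof of part {\rm(a)}.} If $A$ is abelian, write it as a product of cyclic groups and use one pair of Type 2 for each factor. Otherwise $r\ge2|A|\ge12$, so $\Phi$ is classical. Babai's refinement~\cite{Bab} of Frucht's theorem~\cite{Fru} says that every finite group $A$, other than the cyclic groups of orders $3$, $4$ and $5$, is the automorphism group of a graph with at most $2|A|$ vertices. So (b) applies. \qed

\begin{rema}
By Mostow--Prasad rigidity these lattices $M$ satisfy ${\rm Out}(M)\cong A$. Using further primes, one also realises every finite direct product of the groups in Theorem~\ref{main}, with no increase in $r$.
\end{rema}

\section{Limits to Theorem~\ref{main}}\label{limits}

Let $X=\SL_n(\R)/{\rm SO}(n)$ with $n\ge4$, and let $\Gamma(q)$ be the principal congruence subgroup of level $q$ in $\SL_n(\Z)$. Every subgroup of finite index in $\SL_n(\Z)$ contains some $\Gamma(q)$, by~\cite{BMS}.

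\begin{prop}
{\rm(a)} The group $S_m$ is the isometry group of a manifold commensurable with $\SL_n(\Z)\backslash X$ if $m\le n$, but not if $m\ge\max\{9,n+3\}$.

{\rm(b)} If $p$ is an odd prime, every finite covering of $\Gamma(p^2)\backslash X$ has an isometry of order $p$.
\end{prop}

\begin{proof}
(a) For $m\le n$, apply Theorem~\ref{main}(b) to a graph with no edges. Conversely, suppose that $N_I(M)/M\cong S_m$ with $m\ge9$. Here $C={\rm PGL}_n(\Q)\rtimes C_2$, which is soluble modulo ${\rm PSL}_n(\Q)$. So the alternating group $A_m$ is a section of a finite quotient of an arithmetic subgroup of $\SL_n(\Q)$. Such a subgroup is conjugate in ${\rm GL}_n(\Q)$ into $\SL_n(\Z)$. Hence $A_m$ is a section of some $\SL_n(\Z/q\Z)$, and therefore of ${\rm PSL}_n(\F_p)$ for some prime $p$. By the Feit--Tits theorem~\cite{FT}, $A_m$ then has a non-trivial projective representation of degree at most $n$. For $m\ge9$ such a degree is at least $m-2$ in every characteristic (see~\cite[\S5.3]{KL}).

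(b) Let $M$ have finite index in $\Gamma(p^2)$. Take the least $j$ such that $M\ge\Gamma(p^jq)$ for some $q$ prime to $p$; then $j\ge2$. Since $[\Gamma(p^{j-1}q),M]\le\Gamma(p^jq)$, the group $\Gamma(p^{j-1}q)$ normalises $M$. Its image in $N_I(M)/M$ is a $p$-group, and is non-trivial by the choice of $j$.
\end{proof}

\section{Orientation-reversing isometries}

In this section $X=\mathbb H^n$, and we prove Theorem~\ref{neumann}. We first solve the corresponding problem for finite groups.

\begin{lemm}\label{finite}
Given $A$ and $A^+$, there is an odd $m\ge3$ with the following property. For all large primes $p\equiv2$ mod~$m$, the simple group $S=\SL_m(\F_p)$ has a subgroup $U$ of $S\times S$, with both projections proper, whose normaliser $U^*$ in $\Aut(S)\wr C_2$ lies in $S\wr C_2$. Moreover there is an isomorphism $U^*/U\to A$ under which $U^*\cap(S\times S)$ corresponds to $A^+$.
\end{lemm}

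\begin{proof}
Let $\widetilde A$ be the regular wreath product $A_5\wr A$. Its base group $U_0$ has trivial centraliser in $\widetilde A$. Let $E$ be the inverse image of $A^+$, and pick $y\in\widetilde A\setminus E$. If $s$ denotes the interchange of factors, then
\[\iota(e)=(e,yey^{-1})\quad(e\in E),\qquad\iota(y)=(1,y^2)s\]
defines an embedding $\iota:\widetilde A\to E\wr C_2$. An element $(a,b)\in E\times E$ normalises $\iota(U_0)$ if and only if $y^{-1}b^{-1}ya$ centralises $U_0$, that is, $b=yay^{-1}$. Hence the normaliser of $\iota(U_0)$ in $E\wr C_2$ is $\iota(\widetilde A)$.

By Birkhoff~\cite{Bir}, $E$ is the automorphism group of a finite poset, which is not a chain since $E\ne1$. Placing a long chain beneath it, we obtain a poset $\mathcal P$ of odd size $m$ with $\Aut(\mathcal P)=E$ and with no anti-automorphism. Let $\mathcal A\subset M_m(\F_p)$ be its incidence algebra, spanned by the matrix units $e_{ij}$ with $i\le j$ in $\mathcal P$. Since $\gcd(m,p-1)=1$ we may identify $S$ with ${\rm PGL}_m(\F_p)$, and $\Aut(S)$ is generated by $S$ and the inverse-transpose map. Let $B$ be the image of $\mathcal A^\times$ in $S$, and let $N=B\rtimes E$, where $E$ acts by permutation matrices.

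We claim that if $B\le B'\le N$ then $N_{\Aut(S)}(B')\le N$. For $p-1>|E|$, the $|E|$-th powers of the matrices representing elements of $B'$ span $\mathcal A$. So an automorphism normalising $B'$ is given by a matrix $g$ conjugating $\mathcal A$, or in the outer case its transpose, to $\mathcal A$. By the Wedderburn--Malcev theorem, after multiplying $g$ by a unit of $\mathcal A$ we may assume that it normalises the diagonal matrices. It is then monomial, and induces an automorphism of $\mathcal P$, or in the outer case an anti-automorphism. This proves the claim.

Now let $U$ be the inverse image of $\iota(U_0)$ in $N\times N$. Both of its projections equal the inverse image of $U_0$ in $N$. By the claim $U^*\le N\wr C_2$, so $U^*$ is the inverse image of $\iota(\widetilde A)$. Thus $U^*/U\cong\widetilde A/U_0=A$, as required.
\end{proof}

Next we choose the lattice. For each $n\ge2$ there is a cocompact non-arithmetic lattice in $I$ containing a reflection $\tau$. For $n=2$ take the extended triangle group of type $(2,3,13)$, which has algebraic traces and is non-arithmetic by~\cite{Tak}. For $n\ge3$, Belolipetsky and Thomson~\cite{BT} construct closed non-arithmetic manifolds by doubling along a totally geodesic boundary, and the interchange of the two halves lifts to a reflection. Let $\Gamma$ be the commensurator of such a lattice. Then $\Gamma$ is a cocompact lattice, it contains $\tau$, and $C=\Gamma$.

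Regard $I$ as a subgroup of ${\rm O}(n,1)$. Fix a normal subgroup $\Theta_0$ of finite index in $\Gamma$, contained in $I^\circ$, whose elements have no non-trivial roots of unity as eigenvalues~\cite[Theorem~6.11]{Rag}. In particular, $\Theta_0$ is torsion-free.

\begin{lemm}\label{quotient}
There are a non-abelian finite simple group $Q$ and a homomorphism $\pi:\Gamma\to\Aut(Q)$ such that $\pi(\Theta_0)\ge Q$, and such that $\Gamma_1=\ker\pi$ is torsion-free and preserves orientation.
\end{lemm}

\begin{proof}
Use the notation of Proposition~\ref{model}. Choose a finite Galois extension $k'\subset\C$ of $\Q$, containing $k$, such that the full inverse image of $\Gamma\cap G(k)$ in $\widetilde G(\C)$ lies in $\widetilde G(k')$. By Chebotarev's theorem, infinitely many unramified primes of $k'$ have complex conjugation as their Frobenius automorphism. Choose one of large residue characteristic $p$, lying over the place $v$ of $k$, with residue field $\F_v$ at $v$.

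Then $\Gamma$ acts semilinearly on $\g(\mathcal O_v)$ and on $\g(\F_v)$. It therefore acts on the simple group $Q$, the image of $\widetilde G(\F_v)$ in $G(\F_v)$. This defines $\pi$, and $\pi(\Theta_0)\ge Q$ by Proposition~\ref{model}(b).

Let $\gamma\in\ker\pi$. Since $Q$ has trivial centraliser among the semilinear automorphisms of $\g(\F_v)$, the element $\gamma$ acts trivially on $\g(\F_v)$. Hence $\gamma$ is $k$-linear, and lies in the first congruence subgroup of $\Aut(\g(\mathcal O_v))$. This is a torsion-free pro-$p$ group, so $\Gamma_1$ is torsion-free.

If $n=3$, the $k$-linear elements of $\Gamma$ preserve orientation. If $n\ne3$, then $k$ is real and $k_v=\Q_p$. As $\gamma$ lies in a pro-$p$ group and $p$ is large, it lifts to $\widetilde G(\Q_p)$. This lift belongs to $\widetilde G(k')$ and is fixed by the Frobenius automorphism, so it belongs to the connected group $\widetilde G(\R)$. Thus $\gamma\in I^\circ$.
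\end{proof}

The next lemma adapts Lubotzky's construction of free quotients~\cite{Lub} and the commutator argument in~\cite[\S4]{BL}.

\begin{lemm}\label{free}
There are a normal subgroup $\Delta\le\Gamma_1$ of finite index in $\Gamma$, and an epimorphism $\phi$ from $\Delta$ to a free group $\mathsf F$ of finite rank $d\ge2$, with the following property. For each $\gamma\in\Gamma\setminus\Gamma_1$ there are $x\in\Delta$ and $\chi\in\Hom(\mathsf F,\Z)$ such that
\[\chi\phi(x)=0\ne\chi\phi(\gamma x\gamma^{-1}).\]
\end{lemm}

\begin{proof}
Put $\Theta=\Theta_0\cap\pi^{-1}(Q)$ and $\Delta=\Theta\cap\Gamma_1$. Both are normal in $\Gamma$, and $\Theta/\Delta\cong Q$. Let $\Pi$ be the mirror of $\tau$. If $\lambda\in\Theta$ and $\lambda\Pi$ meets $\Pi$, then $\tau\lambda\tau\lambda^{-1}\in\Theta$ has a fixed point, so it is trivial and $\lambda\Pi=\Pi$. Thus the $\Theta$-translates of $\Pi$ form a locally finite family of disjoint hyperplanes. The group $\Theta\langle\tau\rangle$ acts on the dual tree $\mathcal T$, transitively on directed edges. No element of $\Theta$ inverts an edge, since none has the eigenvalue $-1$.

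It follows that $\mathcal G=\Delta\backslash\mathcal T$ is a finite connected regular graph, with $Q$ acting transitively on its edges. The stabiliser of $\Pi$ in $\Theta$ centralises $\tau$, and $\pi(\tau)\ne1$, so its image in $Q$ is proper. Thus $\mathcal G$ has more than one edge, and the simple group $Q$ acts faithfully on it. Hence $\mathcal G$ has valency at least $3$, and $\mathsf F=\pi_1\mathcal G$ has rank $d\ge2$.

Let $\phi:\Delta\to\mathsf F$ be the natural epimorphism, with kernel generated by the vertex stabilisers~\cite[\S I.5.4]{Ser}. The subspace
\[V=\phi^*\Hom(\mathsf F,\Q)\cong H^1(\mathcal G,\Q)\]
of $\Hom(\Delta,\Q)$ is $\Theta$-invariant. Since $Q\backslash\mathcal G$ has one edge, $\dim V^Q\le1<d$. So $Q$ acts faithfully on $V$.

Suppose that $\gamma\in\Gamma$ admits no $x$ and $\chi$ as stated. Then $\gamma$ sends each element of $V$ to a multiple of itself, so it acts on $V$ as a scalar. For all $\lambda\in\Theta$ the commutator $[\gamma,\lambda]\in\Theta$ then acts trivially on $V$, and so lies in $\Delta$. Thus $\pi(\gamma)$ centralises $Q$, giving $\gamma\in\Gamma_1$.
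\end{proof}

\begin{proof}[Proof of Theorem~\ref{neumann}]
Take $m$ as in Lemma~\ref{finite}, and put $f(g)=\tr(g)\tr(g^{-1})$ for $g\in\SL_m$. From each coset of $\Delta$ in $\Gamma\setminus\Gamma_1$ choose an element $\gamma$, with $x$ and $\chi$ as in Lemma~\ref{free}. Consider the regular function
\[\psi\mapsto f\bigl(\psi\phi(x)\bigr)-f\bigl(\psi\phi(\gamma x\gamma^{-1})\bigr)\]
on $\Hom(\mathsf F,\SL_m)=\SL_m^d$. It is non-zero at the homomorphism
\[u\mapsto{\rm diag}(2^{\chi(u)},2^{-\chi(u)},1,\dots,1),\]
so it vanishes on a proportion $O(1/p)$ of the points over $\F_p$. Let $p\equiv2$ mod~$m$ and $S=\SL_m(\F_p)$. By Kantor and Lubotzky~\cite{KaL}, the proportion of homomorphisms $\mathsf F\to S$ which are onto tends to $1$ as $p\to\infty$. So for large $p$ there is an epimorphism $\psi:\mathsf F\to S$ at which none of these finitely many functions vanishes.

Put $\rho=\psi\phi$ and $J_1=\ker\rho$. Since $f$ is invariant under $\Aut(S)$, none of the chosen elements $\gamma$ normalises $J_1$. Hence $N_\Gamma(J_1)\le\Gamma_1$, and in particular $J_2=\tau J_1\tau\ne J_1$. Let $J_1,J_2,\dots,J_l$ be the distinct conjugates of $J_1$ in $\Gamma$. As $S$ is non-abelian and simple, $\Delta$ maps onto $\prod_i\Delta/J_i\cong S^l$.

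Let $H$ be the stabiliser in $\Gamma$ of the set $\{J_1,J_2\}$. Then $H=H_0\langle\tau\rangle$, where $H_0=N_\Gamma(J_1)\cap N_\Gamma(J_2)\le\Gamma_1$. So $H_0$ is torsion-free, and is the orientation-preserving subgroup of $H$. Identify $\Delta/(J_1\cap J_2)$ with $S\times S$ by $x\mapsto(\rho(x),\rho(\tau x\tau))$. Conjugation gives a homomorphism
\[\eta:H\to\Aut(S)\wr C_2.\]
Its image contains $S\wr C_2$, and $H_0$ is the inverse image of the base group.

Take $U$ as in Lemma~\ref{finite}, and let $M=\eta^{-1}(U)\le H_0$. Then $\M=M\backslash\mathbb H^n$ is a closed orientable manifold. Any element of $N_I(M)$ lies in $C=\Gamma$, so it normalises $M\cap\Delta$ and permutes the subgroups $J_i$. Now $M\cap\Delta$ maps onto $\Delta/J_i$ precisely when $i\ge3$. Therefore $N_I(M)\le H$, and so $N_I(M)=\eta^{-1}(U^*)$. By (\ref{NM}),
\[\Isom(\M)\cong U^*/U\cong A,\]
with $\Isom^+(\M)$ corresponding to $A^+$. Finally, $|\Gamma:M|\ge|S\times S:U|\to\infty$ as $p\to\infty$, so we obtain infinitely many manifolds.
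\end{proof}

\section{Isospectral manifolds}\label{isospectral}

We end by combining the last assertion of Theorem~\ref{main}(b) with Sunada's theorem~\cite{Sun}. This states that if a finite group $E$ acts freely by isometries on a closed manifold $\M$, and its subgroups $D_i$ all have the same permutation character, then the manifolds $\M/D_i$ have the same Laplace spectrum.

\begin{coro}
Let $H_1,\dots,H_t$ be finite groups. For all but finitely many irreducible symmetric spaces $X$ of non-compact type, every commensurability class of compact quotients of $X$ contains isospectral manifolds $\M_1,\dots,\M_t$ with $\Isom(\M_i)\cong H_i$ for each $i$.
\end{coro}

\begin{proof}
Let $H=H_1\times\dots\times H_t$, and let $E$ be the regular wreath product ${\rm GL}_3(\F_2)\wr H$. In ${\rm GL}_3(\F_2)$, the stabilisers $U$ and $U'$ of a point and a line of the Fano plane are self-normalising and non-conjugate, and have the same permutation character. Define subgroups of the base group of $E$ by
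\[D_i=\prod_{a\in H_i}U\times\prod_{a\in H\setminus H_i}U'.\]
These have the same permutation character in the base group, and hence in $E$. The stabiliser of the subset $H_i$ in the regular action of $H$ is $H_i$, so $N_E(D_i)=D_i\rtimes H_i$. If $r\ge2|E|$ then Theorem~\ref{main}(b) applies to $E$, and we may take $\M_i=\M/D_i$.
\end{proof}

\end{document}
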